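\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Baxter equations for spin chains of Jordanian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the Jordanian deformation of the non-compact XXX chain is determined for all lengths, all negative spins and all positive values of the deformation parameter. The transfer matrix has simple spectrum, and its eigenvalues correspond bijectively to entire solutions of the undeformed Baxter equation subject to a growth condition. This proves a description proposed by Driezen, Levkovich-Maslyuk and Molines. The formula for the energy and the convergence of the perturbative solutions are also established.
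\end{abstract}
\maketitle

\section*{Introduction}

A Drinfeld twist of the rational $R$-matrix gives an integrable deformation of the XXX spin chain. For the Jordanian twist \cite{Og} this construction goes back to Kulish and Stolin \cite{KS}. The chain of spin $-1/2$ was studied in \cite{BG,DM} as the weak coupling counterpart of a Jordanian deformation of the $AdS_5\times S^5$ string. When the surviving root generator is diagonalized with nonzero eigenvalue, the usual reference state is lost and the usual Bethe ansatz does not apply.

Driezen, Levkovich-Maslyuk and Molines \cite{DLM} argued that the complete spectrum is nevertheless described by the undeformed Baxter equation, once polynomial solutions are replaced by regular ones. For length $N$ and spin $-s$ the equation is
\begin{equation}\label{bax}
t(u)Q(u)=(u+s)^NQ(u+1)+(u-s)^NQ(u-1).
\end{equation}
(The form customary in physics results from $u\mapsto -iu$.) They supported the proposal by perturbative calculations and by a comparison with the string spectrum. A prescription of the same kind had been given for the abelian dipole twist in \cite{GLZ}. The different problem of a twist with Jordan blocks is considered in \cite{NG}.

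As far as we know, it has not been proved that every eigenvalue arises in this way, nor that every regular solution gives an eigenvalue. We prove both statements for all $N\geq2$ and $s>0$ in Theorem \ref{main}. To make the proposal precise we work in the unitary representation, with a real twist, and we include a growth condition in the definition of regularity.

In the first section we change variables so that the Jordanian transfer matrix becomes that of an undeformed chain, closed by a constant matrix. Its sites are ordered points on a line, repeating under an affine map. This extends the duality of the periodic chain found by Lipatov \cite{Li}. With $\xi$ the deformation parameter, the situation is as follows.
$$
\begin{CD}
\text{Jordanian chain} @>\text{duality}>> \text{points repeating under a dilation}\\
@V\xi\to0VV @VV\xi\to0V\\
\text{periodic chain} @>\text{duality}>> \text{points repeating under a translation}
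\end{CD}
$$

In the second section we use the duality to adapt Derkachov's Baxter operator \cite{De}. The resulting operator is an average of weighted substitutions by stochastic matrices. A power of it is compact on a space of holomorphic functions, and this yields a complete set of eigenfunctions.

In the third section we show that the eigenvalues of this operator are regular, and that there are no other regular solutions. A further solution would produce, by separation of variables, a nonzero measure annihilating every eigenfunction.

\section{Construction of the dual chain}

\subsection{The Jordanian chain}

Fix $s>0$, $\xi\geq0$ and $N\geq2$. The space at one site is $L^2(\R_+,p^{2s-1}dp)$. Put $D=p\partial_p+s$ and $w=1+\xi p$. The undeformed Lax matrix is
$$
\ell(u)=\mat{u+D}{-p\partial_p^2-2s\partial_p}{p}{u-D}.
$$
For a function $\phi$ on an interval $[Y_-,Y_+]$, set
$$
h^\pm\phi(Y)=\int_0^1(1-\beta)^{2s-1}\bigl(\phi(Y)-\phi(Y+\beta(Y_\pm-Y))\bigr)\frac{d\beta}{\beta}.
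$$
The undeformed Hamiltonian density is $h=h^-+h^+$. It acts on two sites, at fixed $p_1+p_2$, through $p_1=Y-Y_-$ and $p_2=Y_+-Y$. On the $k$-th irreducible summand of the tensor square it has the familiar eigenvalue $2\sum_{j=0}^{k-1}(2s+j)^{-1}$.

The Jordanian twist is $F=\exp(\log w\otimes D)$. On two sites it is the unitary operator
$$
Ff(p_1,p_2)=w_1^sf(p_1,w_1p_2).
$$
In the auxiliary space $D$ acts as $\diag(1/2,-1/2)$ and $p$ as the matrix unit $E_{12}$. The twisted Lax matrix $F_{21}\ell F_{12}^{-1}$ is therefore
$$
\cL(u)=\mat{w^{1/2}}00{w^{-1/2}}\ell(u)\mat1{-\xi D}01.
$$
The transfer matrix and the Hamiltonian of the closed Jordanian chain are
$$
\tau(u)=\tr\cL_N(u)\cdots\cL_1(u),\qquad
H=\sum_{j\bmod N}F_{j,j+1}h_{j,j+1}F_{j,j+1}^{-1}.
$$

Write $w_j=e^{\xi m_j}$ and $[z]=(2/\xi)\sinh(\xi z/2)$. At $\xi=0$ all formulas are understood as limits, so that $m_j=p_j$ and $[z]=z$. The charge $M=\sum m_j$ is conserved, as the formulas below will show, and we fix its value $M>0$. The space of states is then $L^2(\Delta)$, where
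$$
\Delta=\Bigl\{m\in\R_{\geq0}^N:\sum m_j=M\Bigr\}
\quad\text{has the measure}\quad\prod_j[m_j]^{2s-1}dm.
$$
The Hilbert space of the whole chain is the direct integral of these spaces.

\subsection{Dual coordinates}

Put $m_j=y_j-y_{j-1}$, with $y_{j+N}=y_j+M$. A function $f$ on $\Delta$ is then a translation invariant function of $y_1,\dots,y_N$. Define
$$
Y_j=\frac{e^{\xi y_j}-1}{\xi},\qquad
\hat f(Y_1,\dots,Y_N)=e^{-s\xi(y_1+\dots+y_N)}f.
$$
The shift by $1/\xi$ makes the dilation $Y_j\mapsto Y_{j+N}$ tend to a translation as $\xi\to0$. The same device is used for $R$-matrices in \cite[Section 2.3]{EH}.

The pair $(p_j,w_jp_{j+1})$ equals $e^{-\xi y_{j-1}}(Y_j-Y_{j-1},Y_{j+1}-Y_j)$, and $h$ is invariant under scaling. Hence
\begin{equation}\label{ham}
H=H^-+H^+,\qquad H^\pm=\sum_{j\bmod N}e^{s\xi y_j}h_j^\pm e^{-s\xi y_j},
\end{equation}
where $h_j^\pm$ acts on the variable $Y_j\in[Y_{j-1},Y_{j+1}]$. To describe $\tau$, let
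$$
L(u)=\mat{u+s+Y\partial_Y}{-\partial_Y}{Y^2\partial_Y+2sY}{u-s-Y\partial_Y},
\qquad K=\mat{e^{\xi M/2}}0{-[M]}{e^{-\xi M/2}}.
$$

\begin{thm}\label{dual}
The operator $\tau(u)$ acts on $\hat f$ as $\tr KL_N(u)\cdots L_1(u)$.
\end{thm}

\begin{proof}
Let $G^+(x)$ and $G^-(x)$ be the upper and lower unitriangular matrices with off-diagonal entry $x$. Put $a=u+s-1$ and $b=u-s$. Multiplying out gives the standard factorizations
$$
\ell=G^+(\partial_p)\mat a0pb G^+(-\partial_p),\qquad
L=G^-(Y)\mat a{-\partial_Y}0b G^-(-Y).
$$
Since $w\partial_p=\partial_m$ and $w^{-1/2}p=[m]$, the first of them gives
$$
\cL=G^+(\partial_m+\xi/2)\diag(a,1)\,C(m)\diag(1,b)\,G^+(-\partial_m-s\xi),
$$
where
$$
C(m)=\mat{e^{\xi m/2}}0{[m]}{e^{-\xi m/2}}.
$$
Set $g(y)=G^-(Y)\diag(e^{-\xi y/2},-e^{\xi y/2})$. Then
\begin{equation}\label{gauge}
C(y'-y)=g(y')^{-1}g(y),\qquad g(y-M)=Kg(y).
\end{equation}

For the moment treat $y_0,\dots,y_N$ as independent. On functions of their differences we have $\partial_{m_N}=\partial_{y_N}$, $-\partial_{m_1}=\partial_{y_0}$ and $\partial_{m_j}-\partial_{m_{j+1}}=\partial_{y_j}$. Make these substitutions in $\tau$, and split each $C(m_j)$ by \eqref{gauge}. The variable $y_N$ now occurs only in the leftmost factor $G^+(\partial_{y_N}+\xi/2)\diag(a,1)g(y_N)^{-1}$, which may therefore be moved to the right under the trace. We obtain
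$$
\tau=\tr\bigl(Z_{N-1}\cdots Z_1\,g(y_0)V(\partial_{y_0}+\partial_{y_N})g(y_N)^{-1}\bigr),
$$
where
$$
V(\partial)=\mat a{\partial+\xi(\frac12-s)}0b,\qquad
Z_j=g(y_j)V(\partial_{y_j})g(y_j)^{-1}.
$$
This operator restricts to the hyperplane $y_N-y_0=M$, where the last factor becomes $KZ_N$. Finally, the factorization of $L$ shows that $Z_j=e^{s\xi y_j}L_je^{-s\xi y_j}$.
\end{proof}

As $L$ is the usual XXX Lax matrix and $K$ is constant, the operators $\tau(u)$ commute with one another. The coefficient of $u^{N-1}$ in $\tau(u)$ is $[M]\sum\partial_{y_j}$, which vanishes on functions on $\Delta$. Thus every eigenvalue is a polynomial of the form
\begin{equation}\label{form}
t(u)=2\cosh(\xi M/2)\,u^N+t_{N-2}u^{N-2}+\dots+t_0.
\end{equation}

\subsection{Eigenfunctions at a vertex}

Let $o=(M,0,\dots,0)$. This vertex of $\Delta$ is represented by $Y_1=\dots=Y_N=0$.

\begin{lem}\label{vertex}
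Suppose that $f$ is holomorphic near $o$ and that $\tau(u)f=t(u)f$ for all $u$. If $f(o)=0$, then $f=0$.
\end{lem}

\begin{proof}
Put $T=L_N\cdots L_1$. The diagonal entries of $T$ preserve the degree in $Y$, and $T_{12}$ lowers it by one. Since $K_{12}=0$ and $K_{21}\neq0$, the lowest nonzero homogeneous term of $\hat f$, if there is one, is killed by every $T_{12}(u)$. It suffices to show that a nonzero polynomial $\phi$ with this property is constant.

We use the usual induction for singular vectors of the Yangian. Write $T=L_NT'$ and $\phi=\sum_{k\leq r}Y_N^k\phi_k$ with $\phi_r\neq0$. We have
$$
T_{12}=(u+s+Y_N\partial_{Y_N})T'_{12}-\partial_{Y_N}T'_{22}.
$$
The coefficient of $Y_N^r$ gives $T'_{12}\phi_r=0$, so $\phi_r$ is constant by induction on the number of variables. If $r\geq1$, the next coefficient gives
$$
(u+s+r-1)T'_{12}\phi_{r-1}=r(u-s)^{N-1}\phi_r.
$$
This is false at $u=1-s-r$. Hence $r=0$.
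\end{proof}

\section{The Baxter operator}

\subsection{Definition of $\bQ(u)$}

Put $c(u)=\Gamma(2s)/(\Gamma(s-u)\Gamma(s+u))$. For $|\re u|<s$ and $\phi\in C^\infty[0,1]$, let
$$
\E_u\phi=c(u)\int_0^1\beta^{s-u-1}(1-\beta)^{s+u-1}\phi(\beta)\,d\beta.
$$
This extends to an entire family of distributions, with
\begin{equation}\label{mom}
\E_u\beta^r=\frac{(s-u)_r}{(2s)_r},\qquad
\E_u(1-\beta)^r=\frac{(s+u)_r}{(2s)_r}.
\end{equation}
In particular $\E_s$ and $\E_{-s}$ are evaluation at $0$ and at $1$. We use the same symbol for the product of $N$ copies of $\E_u$, in variables $\beta_1,\dots,\beta_N$.

\begin{defn}
The operator $\bQ(u)$ is given by
\begin{equation}\label{qY}
\widehat{\bQ(u)f}(Y)=e^{\xi M(u-s)/2}\,\E_u\hat f(X_1,\dots,X_N),\qquad
X_j=Y_j+\beta_j(Y_{j-1}-Y_j).
\end{equation}
\end{defn}

Using $Y'-Y=e^{\xi(y+y')/2}[y'-y]$, we find for $|\re u|<s$ that
\begin{equation}\label{qy}
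\bQ(u)f(y)=c(u)^N\int_{y_{j-1}<x_j<y_j}f(x)\prod_{j=1}^N
\frac{[y_j-x_j]^{s-u-1}[x_j-y_{j-1}]^{s+u-1}}{[y_j-y_{j-1}]^{2s-1}}\,dx_j.
\end{equation}
Thus $\bQ(u)$ preserves translation invariance. Now put $x_j=y_j-\beta_jm_j$ and $\chi(z)=[z]/z$. This gives a third form, valid for all $u$ by continuation:
\begin{equation}\label{qm}
\bQ(u)f(m)=\E_u\bigl(W(m,\beta,u)f(A_\beta m)\bigr),
\end{equation}
where, with indices taken modulo $N$,
\begin{align*}
(A_\beta m)_j&=(1-\beta_j)m_j+\beta_{j-1}m_{j-1},\\
W&=\prod_j\chi(\beta_jm_j)^{s-u-1}\chi((1-\beta_j)m_j)^{s+u-1}\chi(m_j)^{1-2s}.
\end{align*}

The matrix $A_\beta$ is nonnegative with column sums one. It therefore preserves each of the convex sets
$$
\Omega=\Bigl\{m\in\C^N:\sum m_j=M,\ \sum|m_j|<M+\epsilon\Bigr\},
$$
which shrink to $\Delta$ as $\epsilon\to0$. Fix $\epsilon$ so small that $W$ is holomorphic near $\overline\Omega$. Let $\cO$ be the space of holomorphic functions on $\Omega$, and $\cB$ the Banach space of bounded ones. Both embed densely in $L^2(\Delta)$. By \eqref{qm}, $\bQ(u)$ is an entire family of continuous operators on $\cO$, and it is bounded on $\cB$ when $|\re u|<s$.

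We have $\bQ(s)=1$ and $\bQ(-s)=U$, where $Uf(m)=f(m_N,m_1,\dots,m_{N-1})$ is the cyclic shift. It commutes with $\bQ(u)$. The denominators in \eqref{qy} cancel the density of the measure on $\Delta$. Interchanging $x$ and $y$ therefore gives the formal adjoint
\begin{equation}\label{adj}
\bQ(u)^*=\bQ(-\bar u)U^{-1}
\end{equation}
on $\cO$, first in the strip and then for all $u$.

\subsection{The operator Baxter equation}

\begin{prop}\label{alg}
On $\cO$, the operators $\bQ(u)$ commute with one another and with every $\tau(v)$. Moreover,
\begin{gather}
\bQ(u)\tau(u)=(u+s)^N\bQ(u+1)+(u-s)^N\bQ(u-1),\label{opbax}\\
H=\bQ'(s)-\bQ'(-s)U^{-1}.\label{opham}
\end{gather}
\end{prop}

\begin{proof}
For \eqref{opbax} we use Baxter's triangularization, as in \cite{De,PG}. Fix $Y_0<\dots<Y_N$, and let $L_j$ act in the variable $X_j$ of \eqref{qY}. In terms of $\beta=\beta_j$, the matrix $G^-(Y_j)^{-1}L_jG^-(Y_{j-1})$ is
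$$
\mat{(\beta-1)\partial_\beta+u+s}{*}
{(Y_{j-1}-Y_j)\bigl(\beta(\beta-1)\partial_\beta+2s\beta+u-s\bigr)}
{-\beta\partial_\beta+u-s}.
$$
Compose its entries with $\E_u$. By \eqref{mom}, the lower left entry becomes zero, and the diagonal entries become $(u+s)\E_{u+1}$ and $(u-s)\E_{u-1}$. By \eqref{gauge},
$$
G^-(Y_0)^{-1}KG^-(Y_N)=\diag(e^{\xi M/2},e^{-\xi M/2}).
$$
The trace in Theorem \ref{dual} is thus the trace of a product of triangular matrices. The exponential in \eqref{qY} absorbs the factors $e^{\pm\xi M/2}$, which proves \eqref{opbax}.

Taking $u=s,s+1,\dots$ in \eqref{opbax} shows that each $\bQ(s+k)$, $k\in\mathbb Z_{\geq0}$, is a polynomial in transfer matrices. Hence $[\bQ(u),\bQ(v)]$ and $[\bQ(u),\tau(v)]$ vanish when $u,v\in s+\mathbb Z_{\geq0}$. Apply either commutator to a polynomial in $m$ and evaluate at a point of $\Delta$. The result is real analytic in $\xi$. Its Taylor coefficients at $\xi=0$ are polynomials in $u$ and $v$, by \eqref{mom} and because those of $W$ are polynomials in $m,\beta,u$. They therefore vanish identically. Polynomials are dense in $\cO$, so both commutators are zero.

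Finally,
$$
\partial_u\E_u\phi\big|_{u=s}=\int_0^1(1-\beta)^{2s-1}(\phi(0)-\phi(\beta))\frac{d\beta}\beta,
$$
and $u\mapsto-u$ corresponds to $\beta\mapsto1-\beta$. So \eqref{qY} and \eqref{ham} give $\bQ'(s)=\xi M/2+H^-$ and $\bQ'(-s)=(\xi M/2-H^+)U$. This proves \eqref{opham}.
\end{proof}

\subsection{Diagonalization}

Let $B$ be a product of $N$ matrices $A_\beta$, and let $\gamma$ be the least of the numbers $\beta_j$, $1-\beta_j$ occurring in them. Every entry of $B$ is at least $\gamma^N$. Subtracting this number from each entry, we see that
\begin{equation}\label{contr}
\|Bm\|_1\leq N\gamma^N\Bigl|\sum m_j\Bigr|+(1-N\gamma^N)\|m\|_1.
\end{equation}

\begin{prop}\label{basis}
The space $L^2(\Delta)$ has an orthogonal basis of functions $f_k\in\cB$ such that
$$
f_k(o)=1,\qquad \bQ(u)f_k=Q_k(u)f_k,\qquad\tau(u)f_k=t_k(u)f_k.
$$
The $Q_k$ are entire, the pairs $(t_k,Q_k)$ satisfy \eqref{bax}, and the $t_k$ are distinct. Every joint eigenfunction of the $\tau(u)$ in $\cO$ is a multiple of some $f_k$.
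\end{prop}

\begin{proof}
Let $v\in i\R$. Then $\bQ(v)^N$ is an integral of weighted substitutions $m\mapsto Bm$ against a finite measure. By \eqref{contr}, the substitutions with $\gamma\geq\delta>0$ map $\Omega$ into a fixed compact subset. Their contribution is a compact operator on $\cB$, by Montel's theorem. The norm of the rest tends to zero with $\delta$. Hence $\bQ(v)^N$ is compact on $\cB$.

We pass to $L^2$ by the argument of Lax \cite{La}. The operator $A=\bQ(v)^2U^{-1}=\bQ(v)^*\bQ(v)$ is symmetric and has a compact power on $\cB$. If $\|f\|_2=1$, repeated use of the Cauchy--Schwarz inequality gives $\|Af\|_2^{2^j}\leq\|A^{2^j}f\|_2$. So the $L^2$ norm of $A$ on a closed invariant subspace of $\cB$ is at most its spectral radius there.

For $\delta>0$, Riesz theory splits $\cB$ into a finite dimensional part, belonging to the eigenvalues of modulus greater than $\delta$, and a part of spectral radius at most $\delta$. Since $A$ is symmetric, the first part is spanned by eigenvectors and is orthogonal to the second. It follows that $A$ extends to a compact operator on $L^2(\Delta)$, whose eigenvectors with nonzero eigenvalue lie in $\cB$.

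Thus the $\bQ(v)$, $v\in i\R$, are commuting compact normal operators. A vector in their common kernel is orthogonal to $\bQ(v)\cB$ for all these $v$, and hence for $v=s$ by continuation. It is therefore zero. Consequently there is an orthogonal basis of joint eigenvectors $f_k\in\cB$. By continuation they are eigenvectors of every $\bQ(u)$, with entire eigenvalues $Q_k$ satisfying $Q_k(s)=1$.

By Proposition \ref{alg} they are also eigenvectors of $\tau(u)$, and \eqref{bax} holds. Lemma \ref{vertex} allows the normalization $f_k(o)=1$ and shows that the joint eigenspaces of $\tau$ in $\cO$ are lines. So the $t_k$ are distinct. Any such line is preserved by $\bQ(u)$, and is therefore one of the $\C f_k$.
\end{proof}

We shall also need completeness in the supremum norm $\|\cdot\|_\infty$ on $\Delta$.

\begin{lem}\label{dense}
Let $\Lambda$ be a linear functional on $\cO$ which is bounded for $\|\cdot\|_\infty$. If $\Lambda(f_k)=0$ for all $k$, then $\Lambda=0$.
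\end{lem}

\begin{proof}
First let $\xi=0$, and write $P$ for the operator $\bQ(0)$ in this case. Thus $Pf(m)=\E_0f(A_\beta m)$, and $\E_0$ is a probability measure. Let $\cP_d$ be the space of polynomials of degree at most $d$ on $\Delta$, and let $\cV_d=\cP_d\ominus\cP_{d-1}$.

The symmetric operator $P^N$ preserves each $\cV_d$. Its norm there is its spectral radius on $\cP_d/\cP_{d-1}$, which is the space of forms of degree $d$ on the hyperplane $\sum m_j=0$. By \eqref{contr} this is at most the mean value of $(1-\gamma^N)^d$. The event $\gamma\leq x$ has probability $O(x^s)$. Splitting at $\gamma^N=d^{-1/2}$ shows that the mean value is $O(d^{-s/(2N)})$.

On the other hand, $\|f\|_\infty\leq Cd^C\|f\|_2$ for $f\in\cP_d$ and $d\geq1$. Indeed, by Markov's inequality for derivatives of polynomials, $|f|\geq\|f\|_\infty/2$ on a ball in $\Delta$ of radius comparable to $d^{-2}$, and the measure of such a ball is at least a constant times a fixed power of $d^{-1}$. Summing over $d$, we find an integer $r$ such that
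$$
\|P^rf\|_\infty\leq C\|f\|_2
$$
for all polynomials, and hence for all continuous $f$.

Now let $\xi$ be arbitrary and $v\in i\R$. By \eqref{qm}, $|\bQ(v)f|\leq C_vP|f|$ on $\Delta$. The $L^2$ norms for different $\xi$ are equivalent, so $\|\bQ(v)^rf\|_\infty\leq C'_v\|f\|_2$. For $f\in\cO$, the eigenfunction expansion of $\bQ(v)^rf$ therefore converges uniformly, and $\Lambda(\bQ(v)^rf)=0$. This expression is entire in $v$, and at $v=s$ it equals $\Lambda(f)$.
\end{proof}

\section{Regular solutions of the Baxter equation}

\subsection{Growth of solutions}

A solution of \eqref{bax} may be multiplied by any periodic function, so some restriction on growth is necessary. Throughout this section $t$ has the form \eqref{form}.

\begin{defn}
A solution $Q\neq0$ of \eqref{bax} is {\it regular} if it is entire and there is an $a<\pi$ such that $Q(u)=O(e^{a|\im u|})$ in every vertical strip of finite width.
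\end{defn}

\begin{lem}\label{growth}
\begin{enumerate}
\item Each $Q_k$ is regular.
\item A regular solution satisfies the defining estimate for every $a>0$.
\item A regular solution has $Q(s)\neq0$, and is determined by $t$ up to a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=r\,d/dr$. In (1) and (2) we shall write $R=Q/c$ in the form
$$
R(u)=\int_0^\infty r^{-u}\psi(r)\frac{dr}r.
$$
The function $\psi_l=\prod_{j=0}^{l-1}(\theta^2-(s+j)^2)\psi$ then has transform $\prod_{j=0}^{l-1}(u^2-(s+j)^2)R(u)$. Suppose that every $\psi_l$ is holomorphic and $O(\min(|r|,|r|^{-1})^l)$ in a sector $|\arg r|\leq\delta$. Rotating the ray of integration gives $R(u)=O(e^{-\delta|\im u|})$ in vertical strips, away from the real axis. By Stirling's formula, $Q$ then satisfies the defining estimate for every $a>\pi-\delta$.

(1) Evaluate $\bQ(u)f_k$ at $o$, where only $\beta_1$ matters. This gives
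$$
Q_k(u)=c(u)[M]^{1-2s}\int_0^M[z]^{s-u-1}[M-z]^{s+u-1}f_k(M-z,z,0,\dots,0)\,dz.
$$
With $r=[z]/[M-z]$ it takes the required form, where
$$
\psi=[M]^{-2s}[z]^s[M-z]^sf_k(M-z,z,0,\dots,0).
$$
This function is analytic on $\R_+$, while $r^{-s}\psi$ is holomorphic at $0$ and $r^s\psi$ is holomorphic at $\infty$. The supposition above therefore holds for some $\delta>0$.

(2) Here $R$ decays exponentially in vertical strips and has at most simple poles, at the points $\pm(s+j)$ with $j\geq0$. Define $\psi$ by Mellin inversion along $i\R$. Moving the contour shows that $\psi_l=O(\min(r,r^{-1})^\sigma)$ on $\R_+$ for every $\sigma<s+l$. Equation \eqref{bax} reads
$$
t(u)R(u)+(u+s)^{N-1}(u+1-s)R(u+1)+(u-s)^{N-1}(u-1+s)R(u-1)=0.
$$
The second term is holomorphic for $-1\leq\re u\leq0$, and the third for $0\leq\re u\leq1$. Hence
$$
t(\theta)\psi+(\theta+s)^{N-1}(\theta+1-s)(r^{-1}\psi)+(\theta-s)^{N-1}(\theta-1+s)(r\psi)=0.
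$$
The coefficient of $\theta^N$ is $r^{-1}+2\cosh(\xi M/2)+r$. So $0$ and $\infty$ are regular singular points, and the only other singular points are $-e^{\pm\xi M/2}$. Thus $\psi$ continues to $|\arg r|<\pi$.

Near $0$ and $\infty$, each $\psi_l$ has a convergent expansion in powers and logarithms. The bounds on $\R_+$ force the exponents of $r$, respectively of $r^{-1}$, to have real part at least $s+l$. The supposition therefore holds for every $\delta<\pi$.

(3) Solved for $Q(u+1)$, equation \eqref{bax} has bounded coefficients in $\re u\geq0$. So $Q$ has exponential type in this half plane. If $Q(s)=0$, the equation gives $Q(s+j)=0$ for all integers $j\geq0$, and Carlson's theorem gives $Q=0$. Uniqueness follows on applying this to a linear combination of two solutions.
\end{proof}

\subsection{Separation of variables}

Put $n=N-1$ and $\omega(u)=\Gamma(s+u)^N\Gamma(s-u)^N$. We use the Sklyanin measure of the undeformed chain \cite{DKM},
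$$
d\mu=\prod_{j<l}(u_j-u_l)\sin\pi(u_j-u_l)\prod_{j=1}^n\omega(u_j)\,|du_j|,\qquad u\in(i\R)^n.
$$
Its density has constant sign. Write $Q^{\otimes n}=Q(u_1)\cdots Q(u_n)$. The proof of the next lemma follows the determinant method of \cite{CGL,Sm}.

\begin{lem}\label{orth}
If $Q$ and $\tilde Q$ are regular solutions belonging to $t\neq\tilde t$, then
$$
\int Q^{\otimes n}\tilde Q^{\otimes n}d\mu=0.
$$
For $Q=\tilde Q=Q_k$ the integral is nonzero.
\end{lem}

\begin{proof}
For $1\leq j\leq n$ let $\rho_j(u)=\omega(u)e^{\pi i(N-2j)u}$. Up to a power of $|u|$, it is $O(e^{-2\pi|\im u|})$ as $|\im u|\to\infty$ in vertical strips. The function $\rho_j(u)(u-s)^N$ is holomorphic for $0\leq\re u\leq1$, and its value at $u+1$ is $\rho_j(u)(u+s)^N$. A shift of contour therefore shows that the difference operator on the right of \eqref{bax} is symmetric for the bilinear form with weight $\rho_j$. Hence
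\begin{equation}\label{lin}
\int_{i\R}(t-\tilde t)\,Q\tilde Q\rho_j\,du=0,\qquad 1\leq j\leq n.
\end{equation}
By \eqref{form}, $t-\tilde t$ has degree less than $n$. So the $n\times n$ matrix with entries $\int u^{l-1}Q\tilde Q\rho_j\,du$ is singular. Written as a multiple integral and symmetrized, its determinant is a nonzero constant times the integral in the statement.

By \eqref{adj}, $\overline{Q_k(v)}=Q_k(v)/Q_k(-s)$ for $v\in i\R$. Thus $Q_k^2$ has constant argument on $i\R$, which gives the last assertion.
\end{proof}

For $f\in\cO$ define
$$
Sf(u_1,\dots,u_n)=\bigl(\bQ(u_1)\cdots\bQ(u_n)f\bigr)(o).
$$
This is a symmetric entire function, and $Sf_k=Q_k^{\otimes n}$. (For the construction of separated variables from commuting operators and one covector, see \cite{DKM,MN}.)

\begin{lem}\label{sov}
\begin{enumerate}
\item The image of $S$ contains $e^{\xi M\sum u_j/2}\phi(u)$ for every symmetric polynomial $\phi$.
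\item If $Q$ is regular, then $\Lambda(f)=\int Sf\cdot Q^{\otimes n}d\mu$ converges absolutely, and $|\Lambda(f)|\leq C\|f\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Compute $Sf$ by $n$ successive uses of \eqref{qY}, starting from $Y_1=\dots=Y_N=0$. After $j$ steps only the first $j$ coordinates can be nonzero. In particular $Y_N$ remains zero, and $Y_0$ keeps its initial value $(e^{-\xi M}-1)/\xi\neq0$. The $j$-th step involves only $j$ of the variables $\beta$. Hence
\begin{equation}\label{sform}
Sf=e^{\xi M\sum(u_j-s)/2}\,\E_{u_1}\cdots\E_{u_n}\hat f(Y_0z_1,\dots,Y_0z_n,0),
\end{equation}
where $\E_{u_j}$ acts on $j$ variables, and the $z_l$ are polynomials in all these variables which do not depend on $\xi$.

(1) We can choose $f\in\cO$ so that $\hat f(\,\cdot\,,0)$ is any given polynomial. By \eqref{sform} it is then enough to treat $\xi=0$. In that case $\bQ(u)$ preserves $\cP_d$ and acts on it as a polynomial in $u$ of degree at most $d$. So $S$ maps $\cP_d$ to the space of symmetric polynomials of degree at most $d$ in each variable. Both spaces have dimension $\binom{n+d}n$. Being invariant, $\cP_d$ is spanned by some of the $f_k$, and their images $Q_k^{\otimes n}$ are linearly independent by Lemma \ref{orth}. The map is therefore onto.

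(2) Write $u_j=i\lambda_j$. By symmetry we may assume that $|\lambda_1|\geq\dots\geq|\lambda_n|$. In one variable, the total variation of $\E_{i\lambda}$ is $|c(i\lambda)|/c(0)$, which is $O(e^{\pi|\lambda|})$ up to a power of $|\lambda|$. By \eqref{sform}, the density of $|Sf\,d\mu|$ is at most $\|f\|_\infty e^{\pi\Psi}$ times a fixed polynomial in the $|\lambda_j|$, where
$$
\Psi=\sum_jj|\lambda_j|+\sum_{j<l}|\lambda_j-\lambda_l|-N\sum_j|\lambda_j|.
$$
For $x>0$, let $p$ and $q$ count the $j$ with $\lambda_j>x$ and with $\lambda_j<-x$, and put $r=p+q$. Since $p^2+q^2\geq r^2/2$,
$$
\Psi=\int_0^\infty\Bigl(\frac{r(r+1)}2+p(n-p)+q(n-q)-Nr\Bigr)dx
\leq-\int_0^\infty\frac r2\,dx=-\frac12\sum_j|\lambda_j|.
$$
The assertion now follows from Lemma \ref{growth}(2), with $a<\pi/2$.
\end{proof}

\subsection{The spectrum}

We can now prove the main result.

\begin{thm}\label{main}
Let $s>0$, $N\geq2$, $\xi\geq0$ and $M>0$.
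\begin{enumerate}
\item The space $L^2(\Delta)$ has an orthogonal basis of joint eigenfunctions of $\tau(u)$, $H$ and $U$, all lying in $\cO$. The joint spectrum of the $\tau(u)$ is simple, and $H$ is essentially self-adjoint on $\cO$.
\item A polynomial $t$ is an eigenvalue of $\tau$ if and only if it has the form \eqref{form} and the Baxter equation \eqref{bax} has a regular solution $Q$. This solution is unique up to a scalar.
\item The corresponding eigenvalues of $H$ and $U$ are
$$
\frac{Q'(s)}{Q(s)}-\frac{Q'(-s)}{Q(-s)}\qquad\text{and}\qquad\frac{Q(-s)}{Q(s)}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
The basis is that of Proposition \ref{basis}. By \eqref{opham} and \eqref{adj}, $H$ is symmetric on $\cO$ and diagonal in this basis, so it is essentially self-adjoint. Each $t_k$ has the form \eqref{form}, and by Lemma \ref{growth} its regular solutions are the nonzero multiples of $Q_k$. The formulas in (3) follow from \eqref{opham} and $U=\bQ(-s)$.

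It remains to exclude a regular solution $Q$ belonging to a polynomial $t$ different from every $t_k$. Form the functional $\Lambda$ of Lemma \ref{sov}(2). It kills each $f_k$ by Lemma \ref{orth}, so it is zero by Lemma \ref{dense}. By Lemma \ref{sov}(1), the symmetric measure
$$
e^{\xi M\sum u_j/2}\,Q^{\otimes n}d\mu
$$
annihilates all symmetric polynomials, and hence all polynomials. Its density decays exponentially, so its Fourier transform is analytic and has zero Taylor series at the origin. The measure is therefore zero. This contradicts $Q\neq0$.
\end{proof}

\subsection{The perturbative expansion}

By a {\it formal solution} we mean a pair $t,Q\in\C[u][[\xi]]$ satisfying \eqref{bax}, \eqref{form} and $Q(s)=1$. The last result justifies solving the Baxter equation order by order.

\begin{thm}
Every formal solution converges for small $|\xi|$, locally uniformly in $u$. For small $\xi\geq0$ its sum is one of the pairs $(t_k,Q_k)$.
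\end{thm}

\begin{proof}
The constant term $Q^\circ$ of $Q$ is a polynomial, hence a regular solution for $\xi=0$. By Theorem \ref{main} it belongs to an eigenfunction $f^\circ$ of the undeformed chain, which lies in some $\cV_d$.

Choose $v\in i\R$ with $Q^\circ(v)\neq0$. At $\xi=0$ the eigenvalue $Q^\circ(v)^N$ of the compact operator $\bQ(v)^N$ is isolated and of finite multiplicity. The entire functions $Q_k^N$ are distinct, because $Q_k(s)=1$. So we can choose $v'\in i\R$ and a small real $\delta$ such that, at $\xi=0$, the function $f^\circ$ belongs to a simple nonzero eigenvalue $\lambda$ of
$$
A(\xi)=\bQ(v)^N+\delta\,\bQ(v')^N.
$$
These are compact operators on $\cB$, holomorphic in $\xi$ near zero, and $A(0)$ is symmetric. The Riesz projection gives an eigenvector $f(\xi)$, holomorphic in $\xi$, which we normalize to be $1$ at $o$. For small $\xi\geq0$ it is a joint eigenfunction, by simplicity. Its eigenvalues $\tilde Q=(\bQ(u)f)(o)$ and $\tilde t=(\tau(u)f)(o)$ are holomorphic in $(\xi,u)$.

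The Taylor coefficients of $A(\xi)$ preserve polynomials. Moreover $A(0)-\lambda$ preserves each $\cV_d$ and is injective on all but one of them. By induction, the Taylor coefficients of $f(\xi)$ are polynomials in $m$. Hence those of $\tilde Q$ are polynomials in $u$, and $(\tilde t,\tilde Q)$ is a convergent formal solution.

The relations \eqref{lin} hold for the two formal solutions, coefficient by coefficient. They are linear equations for the coefficients of $t-\tilde t$, and their matrix is invertible at $\xi=0$ by the last assertion of Lemma \ref{orth}. Thus $t=\tilde t$. Equation \eqref{bax} now shows that $Q$ and $\tilde Q$ agree on $s+\mathbb Z_{\geq0}$, so they are equal.
\end{proof}

For example, take $Q^\circ=1$. The series is even in $\xi$, by \eqref{qm}. Comparing the coefficients of $\xi^2$ in \eqref{bax} gives
$$
Q(u)=1+\frac{\xi^2M^2}{8(2sN+1)}(u^2-s^2)+O(\xi^4).
$$
The level which continues the undeformed vacuum therefore has energy
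$$
\frac{s\,\xi^2M^2}{2(2sN+1)}+O(\xi^4).
$$

\end{document}
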